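\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Stable extrapolation of analytic functions by Lagrange's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demanet and Townsend showed that a least squares polynomial fit to $N+1$ perturbed, equally spaced samples of an analytic function can be evaluated beyond the sampling interval, with an error that is a fractional power of the perturbation level. We give a short, self-contained proof of their theorem, with the same extrapolant, the same restriction $M\leq\frac12\sqrt N$ on its degree, and explicit constants. The observation behind it is that, under this restriction, each of the $M+1$ intervals on which the Chebyshev polynomial $T_M$ has modulus at least $\frac12$ contains its share of the grid. Lagrange's formula, applied with one grid point from each interval, then replaces all of the singular value estimates in the original argument. It also lowers the polynomial factor in the error bound from $M^{3/2}$ to $M$.
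\end{abstract}

\section{Introduction}\label{sec:intro}

An analytic function that is bounded in a known region can be continued from inexact data, at the price of a fraction of the accurate digits (see~\cite{Tre20}). Demanet and Townsend~\cite{DT} proved that ordinary least squares fitting achieves this when the data lie on an equally spaced grid, and their estimates have since been applied to the recovery of ridge functions~\cite{ZMR}. Most of their proof is devoted to the smallest singular value of a Chebyshev--Vandermonde matrix. The purpose of this paper is to show that the theorem can be reached directly, by counting grid points and inspecting the signs in Lagrange's interpolation formula.

\subsection{Setup}

For $\rho>1$, let $E_\rho$ be the open region bounded by the ellipse with foci $\pm1$ whose semiaxes sum to $\rho$. Let $B_\rho(Q)$ be the set of analytic $f:E_\rho\to\mathbb{C}$ with $|f|\leq Q$. An extrapolation problem with parameters $(N,\rho,\eps,Q)$, where $N\geq1$, consists of
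\begin{itemize}
\item an unknown function $f\in B_\rho(Q)$;
\item samples $y_0,\ldots,y_N$ with $|y_k-f(x_k)|\leq\eps$, where $x_k=2k/N-1$; and
\item a point $x\in I_\rho=[1,(\rho+\rho^{-1})/2)$ at which $f$ is to be estimated.
\end{itemize}
The position of $x$ is measured by
\[
r=r(x)=\frac{x+\sqrt{x^2-1}}{\rho}\in[\rho^{-1},1),\qquad \alpha(x)=-\frac{\log r(x)}{\log\rho}.
\]
For $0\leq M\leq N$, let $p_M$ minimize $\sum_{k=0}^N|y_k-p(x_k)|^2$ over the space $\mathcal{P}_M$ of complex polynomials of degree at most $M$. The extrapolant of~\cite{DT} is
\begin{equation}\label{eq:extrapolant}
e=p_{M^*},\qquad M^*=\Big\lfloor\min\Big\{\tfrac12\sqrt N,\;L\Big\}\Big\rfloor,\qquad L=\frac{\log(Q/\eps)}{\log\rho}.
\end{equation}
We take $0\leq\eps\leq Q$, which is needed for $M^*\geq0$, and read $L=\infty$ if $\eps=0$.

\subsection{Main results}

The problem is called \emph{oversampled} if $L<\frac12\sqrt N$ and \emph{undersampled} otherwise. Here is the main theorem of~\cite{DT}, with its constants made explicit.

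\begin{theorem}\label{thm:main}
Let $C_\rho=3\rho(\rho+1)/(\rho-1)$. The following bounds hold for every $x\in I_\rho$.
\begin{itemize}
\item In the oversampled case,
\begin{equation}\label{eq:over}
|f(x)-e(x)|\leq C_\rho\left(1+\frac{2\log(Q/\eps)}{\log\rho}\right)\frac{Q}{1-r(x)}\left(\frac{\eps}{Q}\right)^{\alpha(x)}.
\end{equation}
\item In the undersampled case,
\begin{equation}\label{eq:under}
|f(x)-e(x)|\leq C_\rho\big(1+\sqrt N\big)\frac{Q}{1-r(x)}\,r(x)^{\frac12\sqrt N}.
\end{equation}
\end{itemize}
\end{theorem}

The statement in~\cite{DT} allows a polylogarithmic factor in~\eqref{eq:over} and a polynomial factor in~\eqref{eq:under}. The proof there yields factors of order $(M^*+1)^{3/2}$, whereas those above are of order $M^*+1$.

The theorem is accompanied in~\cite{DT} by a lower bound. It plays no part in the proof of Theorem~\ref{thm:main}, but we include it because it takes only a few lines.

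\begin{proposition}\label{prop:lower}
Let $0<\eps\leq Q$. There is a function $g$, analytic and bounded in $E_{\rho'}$ for each $1<\rho'<\rho$, such that $|g|\leq\eps$ on $[-1,1]$ and
\[
g(x)\geq\frac{\rho-1}{2\rho^2}\,\frac{Q}{1-r(x)}\left(\frac{\eps}{Q}\right)^{\alpha(x)},\qquad x\in I_\rho.
\]
\end{proposition}

\subsection{Discussion}

The difficulty in Theorem~\ref{thm:main} is that least squares controls only a mean square over the grid. This must be converted into a pointwise bound outside $[-1,1]$, with a loss that does not grow with $N$. Earlier arguments first control a polynomial on the whole of $[-1,1]$ and only then extrapolate.
\begin{itemize}
\item \emph{Singular values.} In~\cite[Sec.~3 and App.~A]{DT}, the Gram matrix of the Legendre polynomials is estimated by the Euler--Maclaurin formula, the Markov brothers' inequality, and the theorems of Weyl and Gerschgorin. A bound on the Legendre-to-Chebyshev conversion matrix then transfers the estimate to the Chebyshev basis. Adcock~\cite{Adc} has related stability results for scattered points, with unspecified constants.
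\item \emph{Markov's inequality.} By work of Sch\"onhage~\cite{Sch} and of Ehlich and Zeller~\cite{EZ}, a polynomial of degree at most $\frac12\sqrt N$ that is bounded on the grid is comparably bounded on $[-1,1]$. The standard application to least squares~\cite[Sec.~2.3]{APS} loses a factor $\sqrt{N+1}$, which is acceptable in~\eqref{eq:under} but not in~\eqref{eq:over}. The loss can be repaired by counting the grid points near a maximum of the polynomial. That route still needs Markov's inequality, followed by Chebyshev's inequality $|q(x)|\leq T_M(x)\max_{[-1,1]}|q|$ for $q\in\mathcal{P}_M$ and $x\geq1$.
\end{itemize}

We omit the first stage altogether. The usual proof of Chebyshev's inequality interpolates at the extrema of $T_M$ and uses the alternating signs of the Lagrange polynomials (see~\cite{Riv}). It works equally well, up to a factor of $2$, for nodes at which $T_M$ is alternately at least $\frac12$ and at most $-\frac12$. Such nodes can be found on the grid, and there is enough freedom to choose them where $|q|$ is small. No derivative or matrix has to be estimated. In return, we do not recover the auxiliary results of~\cite{DT} on conditioning and on approximation inside $[-1,1]$.

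The ingredients are classical. The sign argument also underlies the optimal extrapolation designs of Hoel and Levine~\cite{HL}. Grid points that imitate the Chebyshev extrema are the mock-Chebyshev points of Boyd and Xu~\cite{BX}; see also~\cite{APS} and, for a recent use in another problem,~\cite[Sec.~2.2]{Zho}. Bounding a polynomial from a set on which it is small is the theme of Remez-type inequalities, including discrete ones~\cite{Yom}. What we add is their combination in Lemma~\ref{lem:growth}. The comparison with a truncated Chebyshev series and the choice of degree in Section~\ref{sec:extrapolation} follow~\cite{DT}.

\subsection{Notation and background material}

For a function $u$ on the grid we write
\[
\|u\|_N=\Big(\frac{1}{N+1}\sum_{k=0}^N|u(x_k)|^2\Big)^{1/2},
\]
and we regard the samples as the function $y(x_k)=y_k$. The Chebyshev polynomials satisfy $T_n((w+w^{-1})/2)=(w^n+w^{-n})/2$. Taking $w=e^{i\theta}$ and $w=\rho r$ gives
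\begin{equation}\label{eq:cheb}
T_n(\cos\theta)=\cos n\theta,\qquad \tfrac12(\rho r)^n\leq T_n(x)\leq(\rho r)^n\quad(x\in I_\rho).
\end{equation}
Analyticity enters only through Bernstein's estimate~\cite[Ch.~8]{Tre13}, whose proof we recall.

\begin{proposition}\label{prop:bernstein}
For $f\in B_\rho(Q)$ and $M\geq0$ there is an $f_M\in\mathcal{P}_M$ such that
\[
\max_{[-1,1]}|f-f_M|\leq\frac{2Q\rho^{-M}}{\rho-1},\qquad |f(x)-f_M(x)|\leq\frac{2Qr^{M+1}}{1-r}\quad(x\in I_\rho).
\]
\end{proposition}

\begin{proof}
The function $f((w+w^{-1})/2)$ is analytic and bounded by $Q$ for $\rho^{-1}<|w|<\rho$, and is unchanged by $w\mapsto w^{-1}$. Its Laurent coefficients therefore satisfy $b_{-n}=b_n$ and, by Cauchy's estimate, $|b_n|\leq Q\rho^{-n}$ for $n\geq0$. Thus $f=b_0+2\sum_{n\geq1}b_nT_n$ in $E_\rho$. Let $f_M$ be the sum of the terms with $n\leq M$, and bound the remaining terms by~\eqref{eq:cheb}.
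\end{proof}

\subsection{Structure of the paper}

Section~\ref{sec:growth} bounds the growth of a polynomial in terms of its mean square on the grid. Section~\ref{sec:extrapolation} deduces Theorem~\ref{thm:main} and then proves Proposition~\ref{prop:lower}.

\section{How fast can a polynomial grow if it is small on the grid?}\label{sec:growth}

The answer is that it cannot grow much faster than $T_M$, however many points the grid has.

\begin{lemma}\label{lem:growth}
Let $0\leq M\leq\frac12\sqrt N$. For every $q\in\mathcal{P}_M$ and $x\geq1$,
\[
|q(x)|\leq(6M+1)\,T_M(x)\,\|q\|_N.
\]
\end{lemma}

\begin{proof}
The case $M=0$ is immediate, so let $M\geq1$. Consider the disjoint closed intervals
\[
J_j=\Big\{\cos\theta:\ 0\leq\theta\leq\pi,\ \Big|\theta-\frac{j\pi}{M}\Big|\leq\frac{\pi}{3M}\Big\},\qquad 0\leq j\leq M,
\]
which run from right to left. By~\eqref{eq:cheb} we have $(-1)^jT_M\geq\frac12$ on $J_j$.

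Each $J_j$ is the image under the cosine of an interval $[c-h,c+h]\subset[0,\pi]$ with $h\geq\pi/(6M)$, so its length is
\[
2\sin c\,\sin h\geq2\sin^2h\geq2\sin^2\frac{\pi}{6M}\geq\frac{1}{2M^2}.
\]
The last step uses $\sin(\pi/(6M))\geq M^{-1}\sin(\pi/6)$, which follows from concavity. The grid spacing is $2/N$, so $J_j$ contains at least $m=\lfloor N/(4M^2)\rfloor\geq1$ grid points. Among the grid points in $J_j$, let $t_j$ be one at which $|q|$ is smallest. Since $N+1\leq4M^2(m+1)\leq8M^2m$,
\begin{equation}\label{eq:small}
|q(t_j)|^2\leq\frac1m\sum_{k=0}^N|q(x_k)|^2\leq8M^2\|q\|_N^2.
\end{equation}

Now let $\ell_j(x)=\prod_{i\neq j}(x-t_i)/(t_j-t_i)$ be the Lagrange polynomials of these nodes. Because $x\geq t_0>t_1>\cdots>t_M$, we have $|\ell_j(x)|=(-1)^j\ell_j(x)\leq2T_M(t_j)\ell_j(x)$. Lagrange's formula, applied first to $q$ and then to $T_M$, gives with~\eqref{eq:small}
\[
|q(x)|\leq\sum_{j=0}^M|q(t_j)|\,|\ell_j(x)|
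\leq3M\|q\|_N\sum_{j=0}^M2T_M(t_j)\ell_j(x)=6M\,T_M(x)\,\|q\|_N.\qedhere
\]
\end{proof}

The nodes $t_j$ depend on $q$ and are only a device of the proof. The extrapolant remains the least squares fit to all $N+1$ samples.

\section{Extrapolation with the least squares fit}\label{sec:extrapolation}

\subsection{The error under deterministic perturbations}

We first bound the error for any admissible degree.

\begin{theorem}\label{thm:degree}
Let $0\leq M\leq\frac12\sqrt N$. For every $x\in I_\rho$,
\begin{equation}\label{eq:degree}
|f(x)-p_M(x)|\leq\frac{2Qr^{M+1}}{1-r}+(6M+1)\left(\eps+\frac{2Q\rho^{-M}}{\rho-1}\right)(\rho r)^M.
\end{equation}
\end{theorem}

\begin{proof}
Take $f_M$ from Proposition~\ref{prop:bernstein} and put $q=p_M-f_M$. On the grid, $q$ is the orthogonal projection of $y-f_M$ onto $\mathcal{P}_M$. Hence
\[
\|q\|_N\leq\|y-f_M\|_N\leq\eps+\frac{2Q\rho^{-M}}{\rho-1}.
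\]
In $|f(x)-p_M(x)|\leq|f(x)-f_M(x)|+|q(x)|$, bound the first term by Proposition~\ref{prop:bernstein} and the second by Lemma~\ref{lem:growth} and~\eqref{eq:cheb}.
\end{proof}

It remains to substitute the degree~\eqref{eq:extrapolant}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mu=\min\{\frac12\sqrt N,L\}$ and $M=M^*=\lfloor\mu\rfloor$. From $M\leq L$ we get $\eps\leq Q\rho^{-M}$. From $M>\mu-1$ and $\rho^{-1}\leq r<1$ we get $r^M\leq\rho r^\mu$. Therefore~\eqref{eq:degree} gives
\[
|f(x)-e(x)|\leq\left(\frac{2r}{1-r}+(6M+1)\frac{\rho+1}{\rho-1}\right)Qr^M
\leq C_\rho(1+2\mu)\frac{Q}{1-r}\,r^\mu.
\]
In the oversampled case $\mu=L$ and $r^L=(\eps/Q)^{\alpha(x)}$, which is~\eqref{eq:over}. In the undersampled case $\mu=\frac12\sqrt N$, which is~\eqref{eq:under}.
\end{proof}

\subsection{Sharpness of the rate}

We use the example of~\cite[Sec.~6.4]{DT}, with the starting index rounded up, and estimate it term by term.

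\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $K=\lceil L\rceil$ and $g=Q(1-\rho^{-1})\sum_{n\geq K}\rho^{-n}T_n$. Since $|T_n|\leq(\rho')^n$ in $E_{\rho'}$, the function $g$ is analytic and bounded there whenever $1<\rho'<\rho$. By~\eqref{eq:cheb}, we have $|g|\leq Q\rho^{-K}\leq\eps$ on $[-1,1]$ and
\[
g(x)\geq\frac{Q(1-\rho^{-1})}{2}\,\frac{r^K}{1-r},\qquad x\in I_\rho.
\]
Finally, $r^K\geq r^{L+1}\geq\rho^{-1}(\eps/Q)^{\alpha(x)}$.
\end{proof}

\end{document}
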